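\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Oo}{\mathcal O}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Uu}{\mathcal U}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Yy}{\mathcal Y}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Nn}{\mathcal N}
\newcommand{\EE}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\HH}{{\rm H}}
\newcommand{\Db}{{\rm D}^b}
\newcommand{\Fr}{{\sf F}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[The Frobenius morphism in rank two]{The Frobenius morphism on flag varieties of rank two: a short proof}
\author{Claude}
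\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Samokhin's theorems on the flag variety of a group of rank two. Its derived category has a self--dual block exceptional collection of vector bundles, defined away from the bad primes, and in the classical types this collection determines the indecomposable summands of every Frobenius pushforward of the structure sheaf. Orthogonality and self--duality are reduced, for all types at once, to the cohomology of one Euler sequence.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bf G$ be a simply connected semisimple group in characteristic $p>0$, and let $\Fr_n$ be the $n$--th iterate of the Frobenius morphism of $X={\bf G}/{\bf B}$. The indecomposable summands of $\Fr_{n\ast}\Oo_X$ are known only for a few groups. For $n=1$ they were found by representation--theoretic methods in \cite{HKR} for ${\bf SL}_3$ and in \cite{KY1} for ${\bf Sp}_4$.

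Samokhin \cite{Sam} treated these two groups for all $n$. He showed that $\Fr_{n\ast}\Oo_X$ splits when $X$ has a block exceptional collection whose Frobenius pullbacks have cohomology in prescribed degrees (Theorem 4.2 there). He exhibited self--dual block collections in types ${\bf A}_2$, ${\bf B}_2$ and ${\bf G}_2$ (Lemmas 6.1, 6.2 and Theorem 6.3), and deduced the decompositions in the first two types (Theorems 6.1 and 6.2). We reprove these three results as Theorems \ref{th:criterion}, \ref{th:collection} and \ref{th:Frobenius}. Remark \ref{rem:sheaves} records one qualification to the general criterion, which does not concern flag varieties. Remark \ref{rem:misprints} corrects the printed lists of multiplicities.

The argument of \cite{Sam} uses a resolution of the diagonal, a theorem of Bridgeland and Stern, the collections of Beilinson and Kapranov, Andersen's theorems on line bundles, and Langer's results on quadrics. The dual collections are computed by mutations, one type at a time, and the verification for ${\bf G}_2$ is not written out. Closely related collections had been checked case by case by Kaneda and Ye \cite{KY2}. Samokhin and van der Kallen \cite{SvdK} have since constructed full exceptional collections in every rank from the $\bf B$--module theory of Mathieu, Polo and van der Kallen. They report that Section 14 of the third arXiv version of their paper gives full details in rank two by means of Demazure functors; we know that section only from their summary.

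Our proof runs as follows. Each fundamental module has a chain of $\bf B$--submodules $A_1\supset A_2\supset\cdots$, and a Demazure functor moves one step down the chain. By the projection formula, $\HH^\bullet(X,A_i\otimes A_j)$ then depends essentially only on $i+j$. This gives all the orthogonality relations. The same holds, up to a shift, for $\Ext^\bullet(A_i\otimes\Ll_\rho,A_j)$, and this gives the dual collection. Fullness comes from the nilpotence of Demazure functors on acyclic objects. The splitting of $\Fr_{n\ast}\Oo_X$ comes from lifting morphisms along a tower of extensions.

Several ideas are borrowed. The use of Demazure functors, and of two triangular descriptions of each exceptional object as in Lemma \ref{lem:chains}(b), comes from \cite{SvdK}. The first half of Lemma \ref{lem:pairings} is an elementary rank two counterpart of their triangularity theorem. The two fundamental modules of ${\bf G}_2$ are glued in a similar way in \cite[(1.9)]{KY2}. Section \ref{sec:blocks} adapts the construction of projective objects from simple ones in \cite{Ri} and \cite{KoY}, and the purity argument of \cite{BP} and \cite{BS}.

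Section \ref{sec:prelim} lists the standard facts on ${\bf G}/{\bf B}$ that we use. Section \ref{sec:blocks} proves the splitting criterion, and Section \ref{sec:ranktwo} treats the groups of rank two.

\subsection*{Notation}
The field $k$ is perfect of characteristic $p\geq0$. When $\Fr_n$ appears, $p>0$, $n\geq1$, $q=p^n$, and $V^{[n]}$ is the Frobenius twist of $V$. The group $\bf G$ is split, semisimple, simply connected and of rank two. We assume that $p$ is not in the set $\rm S$ of bad primes, which is $\{2\}$ for ${\bf B}_2$, $\{2,3\}$ for ${\bf G}_2$, and empty otherwise. Put $m=\dim X$; this is also the Coxeter number $h$.

The simple roots are $\alpha,\beta$, with $\beta$ long, and $\{\gamma,\delta\}$ always stands for $\{\alpha,\beta\}$. The fundamental weights are $\omega_\alpha,\omega_\beta$, and $\rho$ is their sum. The roots of $\bf B$ are negative. We identify a $\bf B$--module with its homogeneous bundle on $X$. The line bundle of weight $\lambda$ is $\Ll_\lambda$, and $\nabla_\lambda=\HH^0(X,\Ll_\lambda)$, which is zero unless $\lambda$ is dominant. For a fundamental weight $\omega$, the Euler sequence
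\begin{equation}\label{eq:Euler}
0\to\Psi^\omega\to\nabla_\omega\otimes\Oo\to\Ll_\omega\to0
\end{equation}
defines $\Psi^\omega$. Functors are derived, $M^\vee$ is the dual of $M$, and $\HH^\bullet(M)=\HH^\bullet(X,M)$. We call $M$ acyclic if $\HH^\bullet(M)=0$. Angle brackets denote the generated triangulated subcategory.

\section{Cohomology on ${\bf G}/{\bf B}$ and Demazure functors}\label{sec:prelim}

Let $\pi_\gamma:X\to{\bf G}/{\bf P}_\gamma$ be the $\Pp^1$--bundle given by the minimal parabolic subgroup ${\bf P}_\gamma$. The bundle $\Ll_\lambda$ has degree $\langle\lambda,\gamma^\vee\rangle$ on its fibres. Put $D_\gamma=\pi_\gamma^\ast\pi_{\gamma\ast}$, and identify $\Db({\bf G}/{\bf P}_\gamma)$ with the full subcategory $\Yy_\gamma\subset\Db(X)$ of pullbacks.

\subsection{Projective bundles}\label{ss:P1}
The functor $D_\gamma$ is the identity on $\Yy_\gamma$ and kills the cone of $D_\gamma M\to M$. If $\langle\lambda,\gamma^\vee\rangle=1$, then $D_\gamma M=0$ if and only if $M\otimes\Ll_\lambda\in\Yy_\gamma$ \cite{Or}. The projection formula gives
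\begin{equation}\label{eq:proj}
\HH^\bullet(D_\gamma M\otimes N)=\HH^\bullet(M\otimes D_\gamma N).
\end{equation}
In particular $\HH^\bullet(D_\gamma M)=\HH^\bullet(M)$.

\subsection{Strings}\label{ss:strings}
Let $\langle\lambda,\gamma^\vee\rangle=r\geq0$, with $r<p$ if $p>0$. A ${\bf P}_\gamma$--module with weights $\lambda,\lambda-\gamma,\dots,\lambda-r\gamma$, each occurring once, is simple, and its bundle is
\[
D_\gamma\Ll_\lambda=D_\gamma\Ll_{\lambda-(r+1)\gamma}[1]
\]
\cite[II.5.2--5.3]{Jan}. We call it a \emph{$\gamma$--string}. The kernel of its projection to $\Ll_\lambda$ is a \emph{truncated $\gamma$--string}, and is killed by $D_\gamma$. The bound on $r$ will always hold because $p\notin{\rm S}$.

\subsection{Vanishing theorems}\label{ss:w0}
Kempf's theorem says that $\HH^a(\Ll_\lambda)=0$ for $a>0$ and $\lambda$ dominant \cite[II.4.5]{Jan}. We also use that the Bott--Samelson morphism $f:Z\to X$ of a reduced word for the longest Weyl group element satisfies $f_\ast\Oo_Z=\Oo_X$ \cite[Theorem 3.3.4]{BK}. The integral kernel of an alternating product of $m$ functors $D_\alpha,D_\beta$ is the pushforward of $\Oo$ along ${\bf G}\times^{\bf B}Z\to X\times X$, so it is $\Oo_{X\times X}$. Hence (cf.\ \cite[Section 3]{Sam3})
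\begin{equation}\label{eq:w0}
\underbrace{\cdots D_\gamma D_\delta D_\gamma}_{m}M=\HH^\bullet(M)\otimes\Oo,
\qquad\text{and so}\qquad \Yy_\alpha\cap\Yy_\beta=\langle\Oo\rangle .
\end{equation}

\section{Block collections and the decomposition of $\Fr_{n\ast}\Oo$}\label{sec:blocks}

In this section $Y$ is any smooth projective variety, and $m=\dim Y$. A \emph{block collection} is a full exceptional collection of coherent sheaves on $Y$, divided into consecutive blocks $(\EE_m,\dots,\EE_0)$ of mutually orthogonal objects. Write $\ell(E)=i$ for $E\in\EE_i$. The right dual of $E$ is its right mutation through the later blocks \cite{Bo}; we denote it by $G_E[-\ell(E)]$.

\begin{proposition}\label{prop:blocks}
Every block collection has the following properties.
\begin{itemize}
\item[(a)] Let $M\in\Db(Y)$. If $\Ext^a(M,E)=0$ for all $E$ and all $a\neq\ell(E)$, then
$M\simeq\bigoplus_E\Ext^{\ell(E)}(M,E)^\ast\otimes G_E$.
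\item[(b)] The $G_E$ are sheaves. If all the $E$ are vector bundles, so are all the $G_E$.
\item[(c)] With the order of the blocks reversed, the $G_E$ form a block collection, and $\Ext^a(G_E,G_{E'})=0$ for $a>0$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $S_E=E[\ell(E)]$. Sheaves have no negative Ext groups, so
\begin{equation}\label{eq:simple}
\Hom(S_E,S_{E'}[a])=0\qquad\text{for }E\neq E',\ a\leq0 .
\end{equation}
By definition $G_E$ is obtained as follows. Start with $N=S_E$, let $E'$ run through the later blocks in order, and at each step replace $N$ by the object $N'$ in the triangle
\begin{equation}\label{eq:tower}
N'\to N\to\bigoplus_a\Hom(N,S_{E'}[a])^\ast\otimes S_{E'}[a].
\end{equation}
By induction and \eqref{eq:simple}, only $a\geq1$ occurs here, and $N'$ is an iterated extension of $S_E$ and of objects $S_{E''}[b]$ with $b\geq0$ and $E''$ already used. Each step kills $\Ext^\bullet(N,E')$ and, by semiorthogonality, does not change Ext groups into earlier members. Thus $\Ext^\bullet(G_E,S_{E'})=0$ for $E'\neq E$, and $\Ext^\bullet(G_E,S_E)=k$ is spanned by the canonical map.

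(a) There is no nonzero map from $M$ to the third term of \eqref{eq:tower}, so every map $M\to S_E$ lifts to $G_E$. Lift a basis of each $\Hom(M,S_E)$. The resulting map $M\to\bigoplus_E\Hom(M,S_E)^\ast\otimes G_E$ induces an isomorphism on $\Ext^\bullet(-,E')$ for all $E'$. Its cone is zero by fullness.

(b) The same construction with arrows reversed, through the earlier blocks, gives an iterated extension $I_E$ of objects $S_{E'}[b]$ with $b\leq0$. The space $\Ext^\bullet(S_{E'},I_E)$ is $k$ for $E'=E$ and zero otherwise. Serre duality and (a) give $G_E\simeq I_E\otimes\omega_Y^{-1}[-m]$. The left side is built from sheaves placed in degrees $\leq0$, and the right side from sheaves placed in degrees $\geq0$. So $G_E$ is a sheaf. If the $E$ are vector bundles, the same bounds hold for the derived fibres of $G_E$, which is therefore locally free.

(c) The $G_E$ generate the same category as the $E$. The assertions about Ext groups follow by applying $\Ext^\bullet(G_E,-)$ to the layers $S_{E''}[b]$ of $G_{E'}$.
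\end{proof}

\begin{theorem}\label{th:criterion}
Suppose that $\HH^a(Y,\Fr_n^\ast E)=0$ for all members $E$ of a block collection and all $a\neq\ell(E)$. Then
\[
\Fr_{n\ast}\Oo_Y\simeq\bigoplus_E\HH^{\ell(E)}(Y,\Fr_n^\ast E)\otimes G_E^\vee ,
\]
and every $G_E$ that occurs is an indecomposable vector bundle.
\end{theorem}

\begin{proof}
The vector bundle $M=(\Fr_{n\ast}\Oo_Y)^\vee$ has $\Ext^\bullet(M,E)=\HH^\bullet(Y,\Fr_n^\ast E)$. Apply Proposition \ref{prop:blocks}(a) and dualize. Exceptional objects are indecomposable.
\end{proof}

\begin{remark}\label{rem:sheaves}
Part (4) of \cite[Theorem 4.2]{Sam} states that all the $G_E$ are locally free, but the proof given there applies only to those of nonzero multiplicity. We have proved it for those, and for all $G_E$ when the collection consists of vector bundles, as it does in the introduction and in every application of \cite{Sam}. We make no claim in the remaining case.
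\end{remark}

\section{Flag varieties of groups of rank two}\label{sec:ranktwo}

\subsection{Chains in the fundamental modules}
Given a triangulated subcategory $\Kk$, write $M\equiv N\bmod\Kk$ if $M$ and $N$ are joined by a zigzag of morphisms with cones in $\Kk$. An exact functor that kills $\Kk$ then takes isomorphic values on $M$ and $N$. For example, if $A$ is a $\bf B$--submodule of a $\bf G$--module $V$, with annihilator $A^\perp\subset V^\ast$, then
\begin{equation}\label{eq:perp}
A^\vee=V^\ast/A^\perp\equiv A^\perp[1]\mod\langle\Oo\rangle .
\end{equation}

\begin{lemma}\label{lem:chains}
{\rm(a)} There are acyclic bundles $A_i^\gamma\in\Yy_\gamma$, $1\leq i\leq m$, with
\[
A_1^\gamma=\Psi^{\omega_\delta},\qquad A_{m-1}^\gamma=\Ll_{-\omega_\delta},\qquad A_m^\gamma=0,\qquad D_\delta A_i^\gamma=A_{i+1}^\delta .
\]
{\rm(b)} Put $\Kk_i=\langle\Oo,A_j^\alpha,A_j^\beta\mid j>i\rangle$. There are acyclic bundles $E_i^\gamma\in\Yy_\gamma$, $0<i<m$, with
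\[
E_i^\gamma\equiv A_i^\gamma\bmod\Kk_i,\qquad (E_i^\gamma)^\vee\equiv A_{m-i}^\gamma[1]\bmod\Kk_{m-i}.
\]
One has $E_i^\gamma=A_i^\gamma$, except for $E_2^\beta$ and $E_3^\alpha$ in type ${\bf G}_2$.
\end{lemma}

\begin{proof}
For (a) we construct a chain $A_1^\gamma\supset A_2^\delta\supset A_3^\gamma\supset\cdots$ in $V=\nabla_{\omega_\delta}$. It suffices that each term be stable under the indicated parabolic subgroup, and that each quotient be filtered by truncated strings for the superscript of the smaller term. Acyclicity then follows from \eqref{eq:proj} and $A_m=0$.

The adjoint module of ${\bf G}_2$ is treated in \S\ref{ss:G2}. In every other fundamental module the weights have multiplicity one and form a path. Labelling each arrow by the root subtracted, the paths are
\[
\begin{array}{ll}
{\bf A}_1\times{\bf A}_1:&\omega_\delta\xrightarrow{\delta}-\omega_\delta;\\
{\bf A}_2:&\omega_\delta\xrightarrow{\delta}\omega_\gamma-\omega_\delta\xrightarrow{\gamma}-\omega_\gamma;\\
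{\bf B}_2:&\omega_\alpha\xrightarrow{\alpha}\omega_\beta-\omega_\alpha\xrightarrow{\beta}\omega_\alpha-\omega_\beta\xrightarrow{\alpha}-\omega_\alpha,\\
&\omega_\beta\xrightarrow{\beta}\alpha\xrightarrow{\alpha}0\xrightarrow{\alpha}-\alpha\xrightarrow{\beta}-\omega_\beta;\\
{\bf G}_2:&\omega_\alpha\xrightarrow{\alpha}\alpha+\beta\xrightarrow{\beta}\alpha\xrightarrow{\alpha}0\xrightarrow{\alpha}-\alpha\xrightarrow{\beta}-\alpha-\beta\xrightarrow{\alpha}-\omega_\alpha .
\end{array}
\]
Let $\lambda_1>\dots>\lambda_m$ be the nonzero weights, and let $A_i=V_{<\lambda_i}$ be the sum of the weight spaces below $\lambda_i$. The difference $\lambda_i-\lambda_{i+1}$ is a multiple of a simple root $\varepsilon$, which alternates with $i$. Both $V_{\leq\lambda_i}$ and $A_{i+1}$ are ${\bf P}_\varepsilon$--stable, and their quotient is an $\varepsilon$--string with truncation $A_i/A_{i+1}$. The last nonzero term is the lowest weight line. This proves (a).

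For (b) take $E_i=A_i$. The dual $V^\ast$ is again a fundamental module, with the reversed path. The $(m-i)$--th term of its chain is $V^\ast_{<-\lambda_{i+1}}$, and has the same superscript as $A_i$. It differs from $A_i^\perp=V^\ast_{\leq-\lambda_i}$ at most by the zero weight space. Now use \eqref{eq:perp}.
\end{proof}

\subsection{Two pairings}
Put
\[
(M,N)=\Ext^\bullet(M\otimes\Ll_\rho,N)=\HH^\bullet(M^\vee\otimes N\otimes\Ll_{-\rho})=(N^\vee,M^\vee).
\]
By \S\ref{ss:P1}, this vanishes if $M$ and $N$ both lie in $\Yy_\gamma$, or both lie in $\Yy_\gamma\otimes\Ll_{-\rho}$.

\begin{lemma}\label{lem:pairings}
Let $0<i,j<m$ with $i+j\geq m$, and let $\gamma,\gamma'$ be simple roots. Then $\HH^\bullet(A_i^\gamma\otimes A_j^{\gamma'})$ and $(A_i^\gamma,A_j^{\gamma'})$ vanish, except that for $i+j=m$
\[
\HH^\bullet(A_i^\gamma\otimes A_j^\gamma)=k[-1],\qquad (A_i^\gamma,A_j^\delta)=k[-j].
\]
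\end{lemma}

\begin{proof}
For any $0<i,j<m$, formula \eqref{eq:proj} gives
\begin{equation}\label{eq:slide1}
\HH^\bullet(A_i^\gamma\otimes A_{j+1}^\gamma)=\HH^\bullet(A_i^\gamma\otimes A_j^\delta)=\HH^\bullet(A_{i+1}^\delta\otimes A_j^\delta).
\end{equation}
Next let $M,N\in\Yy_\gamma$, and let $M',N'\in\Yy_\delta\otimes\Ll_{-\rho}$ be the cones of $D_\delta M\to M$ and $D_\delta N\to N$. The vanishing of $(M,N)$, $(M',N')$ and $(D_\delta M,D_\delta N)$ gives in turn
\[
(D_\delta M,N)[-1]=(M',N)=(M',D_\delta N)=(M,D_\delta N).
\]
Hence
\begin{equation}\label{eq:slide2}
(A_i^\gamma,A_{j+1}^\delta)=(A_{i+1}^\delta,A_j^\gamma)[-1].
\end{equation}

Consider the first pairing with equal superscripts, or the second with distinct ones. Use \eqref{eq:slide1} or \eqref{eq:slide2} to raise the first subscript and lower the second. If $i+j>m$, we reach $A_m=0$. If $i+j=m$, we reach the subscripts $(m-1,1)$ after $j-1$ steps. There both pairings are $\HH^\bullet(\Psi^\omega\otimes\Ll_{-\omega})$ for a fundamental weight $\omega$, and this is $k[-1]$ by \eqref{eq:Euler}.

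The first pairing with distinct superscripts now vanishes by \eqref{eq:slide1}, and the second with equal superscripts is always zero.
\end{proof}

\subsection{The self--dual collection}
Put
\[
\EE_m=\{\Ll_{-\rho}\},\qquad\EE_i=\{E_i^\alpha,E_i^\beta\}\quad(0<i<m),\qquad\EE_0=\{\Oo\}.
\]
Let $E\mapsto\bar E$ be the involution that exchanges $\Oo$ with $\Ll_{-\rho}$ and $E_i^\gamma$ with $E_{m-i}^\delta$.

\begin{theorem}\label{th:collection}
The sequence $(\EE_m,\dots,\EE_0)$ is a block collection of vector bundles on $X$. It is self--dual: $G_E\simeq\bar E\otimes\Ll_\rho$, or equivalently $G_E^\vee\simeq{\mathcal H}om(\bar E,\omega_X^{1/2})$.
\end{theorem}

\begin{proof}
\emph{Orthogonality.} Let $0<i\leq j<m$. For $r\geq m-j$ the functor $\HH^\bullet(A_r\otimes-)$ kills $\Kk_j$ by Lemma \ref{lem:pairings}, so it takes the same value on $E_j^{\gamma'}$ as on $A_j^{\gamma'}$. Since $E_j^{\gamma'}$ is also acyclic, $\HH^\bullet(-\otimes E_j^{\gamma'})$ kills $\Kk_{m-i}$. Therefore
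\[
\Ext^\bullet(E_i^\gamma,E_j^{\gamma'})=\HH^\bullet(A_{m-i}^\gamma\otimes A_j^{\gamma'})[1],
\]
which is $k$ if $(i,\gamma)=(j,\gamma')$ and zero otherwise. As for the outer blocks, line bundles are exceptional, every member other than $\Oo$ is acyclic, and $\Ext^\bullet(E,\Ll_{-\rho})=(E,\Oo)=0$ for $E\in\Yy_\gamma$.

\emph{Fullness.} Let $\Nn$ be the right orthogonal to $\EE_{m-1},\dots,\EE_0$. An exceptional collection generates an admissible subcategory \cite{Bo}, so we must show that $\Nn\subset\langle\Ll_{-\rho}\rangle$. By Lemma \ref{lem:chains}(b), $\Oo$ and the $(E_i^\gamma)^\vee$ generate $\Kk_0$. Thus $N\in\Nn$ means that $\HH^\bullet(-\otimes N)$ kills $\Kk_0$. The functors $D_\alpha,D_\beta$ preserve $\Kk_0$, and hence preserve $\Nn$ by \eqref{eq:proj}.

Suppose that $\Nn$ contains a nonzero object of $\Yy_\alpha$ or $\Yy_\beta$. Applying the two functors alternately kills it, by \eqref{eq:w0}. The last nonzero object obtained is some $N\in\Nn\cap\Yy_\gamma$ with $D_\delta N=0$. Then $N\otimes\Ll_{\omega_\delta}\in\Yy_\alpha\cap\Yy_\beta=\langle\Oo\rangle$. So $N\in\langle E_{m-1}^\gamma\rangle$, which contradicts $N\in\Nn$. Hence $D_\alpha N=D_\beta N=0$ for every $N\in\Nn$, and $N\otimes\Ll_\rho\in\Yy_\alpha\cap\Yy_\beta=\langle\Oo\rangle$.

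\emph{Self--duality.} By Proposition \ref{prop:blocks}(a), it suffices to show that $(\bar E,E')$ is $k[-\ell(E)]$ for $E'=E$ and zero otherwise. If one argument is $\Ll_{-\rho}$, this follows from $(\Ll_{-\rho},N)=\HH^\bullet(N)$ and $(N,\Ll_{-\rho})=\HH^\bullet(N)^\ast[-m]$. The bundle $\Oo$ pairs to zero, on either side, with $\Yy_\alpha$ and $\Yy_\beta$. So only the pairings $(E_i^\gamma,E_j^\delta)$ remain.

By Lemma \ref{lem:pairings}, $(\Kk_r,\Kk_s)=0$ for $r+s\geq m-1$. If $i+j\geq m$, it follows that $(E_i^\gamma,E_j^\delta)=(A_i^\gamma,A_j^\delta)$, which has the required value. If $i+j<m$, then $(E_i^\gamma,E_j^\delta)=((E_j^\delta)^\vee,(E_i^\gamma)^\vee)=0$, because these duals lie in $\Kk_{m-j-1}$ and $\Kk_{m-i-1}$.
\end{proof}

\begin{remark}\label{rem:integral}
The constructions of Lemma \ref{lem:chains}, including those of \S\ref{ss:G2}, make sense over ${\mathbb Z}_{\rm S}$ and commute with base change. A perfect complex vanishes if its restrictions over all residue fields of ${\mathbb Z}_{\rm S}$ vanish. Apply this to the Ext complexes, and to an object orthogonal to the collection: Theorem \ref{th:collection} then holds over ${\mathbb Z}_{\rm S}$. The members of $\EE_i$ can be labelled by the Weyl group elements of length $i$. The block structure is then the Bruhat order, which in rank two is comparison of lengths.
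\end{remark}

\subsection{Types ${\bf A}_2$ and ${\bf B}_2$}
In every type, $\EE_1$ consists of the two bundles $\Psi^\omega$, and $\EE_{m-1}$ of the two bundles $\Ll_{-\omega}$. This describes the collection for ${\bf A}_2$.

For ${\bf B}_2$ put $V=\nabla_{\omega_\alpha}$. Then ${\bf G}/{\bf P}_\beta=\Pp^3$, and $\Uu=E_2^\alpha$ is the tautological bundle on the Lagrangian Grassmannian ${\bf G}/{\bf P}_\alpha={\sf Q}_3$. The module $\nabla_{\omega_\beta}$ is the quotient of $\Lambda^2V$ by the invariant bivector. That bivector is nondegenerate, so $\Psi_2:=\Lambda^2\Psi^{\omega_\alpha}=\Omega^2_{\Pp^3}(2)$ embeds in the quotient. Its weights are $0,-\alpha,-\omega_\beta$, so $E_2^\beta=\Psi_2$. In both types we have recovered the collections of \cite{Sam}.

\begin{theorem}\label{th:Frobenius}
Let ${\bf G}={\bf SL}_3$, or let ${\bf G}={\bf Sp}_4$ with $p$ odd. For every $n\geq1$,
\[
\Fr_{n\ast}\Oo_X\simeq\bigoplus_E\HH^{\ell(E)}(\Fr_n^\ast E)\otimes\bar E^\vee\otimes\Ll_{-\rho}.
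\]
The summands are indecomposable, and the multiplicity spaces are as follows, with $\omega$ either fundamental weight.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
\text{summand}&{\bf SL}_3&{\bf Sp}_4\\ \hline
\Oo&k&k\\
\Ll_{-\omega}&\nabla_{q\omega}/\nabla_\omega^{[n]}&\nabla_{q\omega}/\nabla_\omega^{[n]}\\
\Uu^\vee\otimes\Ll_{-\rho}&&{\sf S}^{2q}V/(V^{[n]}\cdot{\sf S}^qV)\\
\Psi_2^\vee\otimes\Ll_{-\rho}&&\HH^2(\Fr_n^\ast\Uu)\\
(\Psi^{\omega_\alpha})^\vee\otimes\Ll_{-\rho}&\nabla^\ast_{(q-3)\omega_\beta}&\nabla^\ast_{(q-3)\omega_\beta}\\
(\Psi^{\omega_\beta})^\vee\otimes\Ll_{-\rho}&\nabla^\ast_{(q-3)\omega_\alpha}&\nabla^\ast_{(q-4)\omega_\alpha}\\
\Ll_{-\rho}&\nabla^\ast_{(q-2)\rho}&\nabla^\ast_{(q-2)\rho}
\end{array}
\]
Here $\dim\HH^2(\Fr_n^\ast\Uu)=(q-1)(q-3)(q+4)/6$. All the summands occur if and only if $q\geq h$, in particular if $p>h$. They form a full strong exceptional collection defined over ${\mathbb Z}_{\rm S}$.
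\end{theorem}

\begin{proof}
By Theorems \ref{th:criterion} and \ref{th:collection}, Proposition \ref{prop:blocks}(c) and Remark \ref{rem:integral}, it remains to compute $\HH^\bullet(\Fr_n^\ast E)$ and see that it lies in degree $\ell(E)$. The condition $q\geq h$ is then read off from the table.

For $\Oo$ and $\Ll_{-\rho}$ use Kempf's theorem and Serre duality. For $\Psi^\omega$ pull back \eqref{eq:Euler}, and use Kempf's theorem and the injectivity of the $q$--th power map $\nabla_\omega^{[n]}\to\nabla_{q\omega}$. The bundle $\Fr_n^\ast\Ll_{-\omega}$ is $\Oo(-q)$ on $\Pp^2$, $\Pp^3$ or ${\sf Q}_3$. It has cohomology only in the top degree $m-1$, given by Serre duality. This finishes the case of ${\bf SL}_3$.

For $\Psi_2$ use the resolution $\Lambda^2V\otimes\Oo\to V\otimes\Oo(1)\to\Oo(2)$ on $\Pp^3$. It shows that $\HH^\bullet(\Fr_n^\ast\Psi_2)$ is the cohomology of
\[
\Lambda^2V^{[n]}\to V^{[n]}\otimes{\sf S}^qV\to{\sf S}^{2q}V .
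\]
This is the degree $2q$ part of the Koszul complex of the regular sequence $x_1^q,\dots,x_4^q$, where the $x_i$ are a basis of $V$. It is therefore exact except at its last term.

It remains to treat $\Uu$ on ${\sf Q}_3$, and we may take $k$ algebraically closed. The vanishing needed is known \cite[Proposition 3.1]{Sam2}; we follow that proof for $\HH^3$ and give a different one for $\HH^1$. The weights of $\Fr_n^\ast\Uu$ are $-q\omega_\alpha$ and $q(\omega_\alpha-\omega_\beta)$. Neither this bundle nor its Serre dual $\Fr_n^\ast\Uu^\vee\otimes\Ll_{-3\omega_\beta}$ has a dominant weight, so $\HH^0=\HH^3=0$.

The group $\HH^1$ is the cokernel of $V^{[n]}\to\HH^0(\Fr_n^\ast(V/\Uu))$. Now $\Fr_n^\ast(V/\Uu)$ is the subbundle of $q$--th powers in ${\sf S}^q(V/\Uu)=D_\alpha\Ll_{q\omega_\alpha}$. A section of it is thus a form $f\in{\sf S}^qV$ whose restriction to every Lagrangian plane in $V^\ast$ is a $q$--th power. We show by induction on $n$ that $f$ is a $q$--th power, the case $n=0$ being trivial. Any two orthogonal vectors $v,w\in V^\ast$ lie in a Lagrangian plane, so $df_w(v)=0$. Hence $df=g\theta$ for a rational function $g$, where in symplectic coordinates
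\[
\theta=x_1dx_2-x_2dx_1+x_3dx_4-x_4dx_3 .
\]
Then $0=\theta\wedge d(df)=g\,\theta\wedge d\theta$, and $\theta\wedge d\theta\neq0$ because $p$ is odd. So $df=0$ and $f=f_1^p$, and the inductive hypothesis applies to $f_1$. Thus $\HH^1=0$.

Finally, $\dim\HH^2(\Fr_n^\ast\Uu)=\chi(\Ll_{-q\omega_\alpha})+\chi(\Ll_{q(\omega_\alpha-\omega_\beta)})$. Weyl's formula
\[
\chi(\Ll_{a\omega_\alpha+b\omega_\beta})=(a+1)(b+1)(a+b+2)(a+2b+3)/6
\]
gives the stated value.
\end{proof}

\begin{remark}\label{rem:misprints}
The summands and the formula $\HH^{\ell(E)}(\Fr_n^\ast E)$ for their multiplicities agree with \cite{Sam}, but the lists printed there contain slips. The entries for the two bundles $\Ll_{-\omega}$ are interchanged. For ${\bf Sp}_4$, the two entries of the middle block and the entry for $(\Psi^{\omega_\beta})^\vee\otimes\Ll_{-\rho}$ should also read as above. As a check, for ${\bf Sp}_4$ and $q=5$ our table gives total rank
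$1+52+86+2\cdot68+3\cdot12+3\cdot14+4\cdot4+256=5^4$.
\end{remark}

\subsection{Type ${\bf G}_2$}\label{ss:G2}
Let $V=\nabla_{\omega_\alpha}$. Its chain was constructed above; write $\Ss=A_3^\beta$ and $\Uu=A_4^\alpha$ for the terms of rank $4$ and $2$. Identify $\fg=\nabla_{\omega_\beta}$ with its dual by the Killing form. Let $\fp_\gamma$ be the Lie algebra of ${\bf P}_\gamma$, and $\fu_\gamma=\fp_\gamma^\perp$ its nilradical.

\begin{proof}[Proof of Lemma \ref{lem:chains} for the module $\fg$]
Let $A_1^\alpha$ omit the highest root space, and let $A_2^\beta$ omit the two highest. Put $A_3^\alpha=\fp_\alpha$ and $A_4^\beta=\fu_\beta\oplus\ker\beta$, the kernel being taken in the Cartan subalgebra. Let $A_5^\alpha$ be the lowest root space. The successive quotients are filtered by the following truncated strings, which proves (a).
\[
\begin{array}{c|c|l}
A_1/A_2&\beta&\{3\alpha+\beta\}\\
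A_2/A_3&\alpha&\{2\alpha+\beta,\ \alpha+\beta,\ \beta\}\\
A_3/A_4&\beta&\{\alpha\},\ \{0,-\beta\}\\
A_4/A_5&\alpha&\{0,-\alpha\},\ \{-\alpha-\beta,\ -2\alpha-\beta,\ -3\alpha-\beta\}\\
A_5&\beta&\{-3\alpha-2\beta\}
\end{array}
\]

Since $(A_1^\alpha)^\perp=A_5^\alpha$, part (b) holds for $i=1,5$ by \eqref{eq:perp}. The modules $A_2^\beta/\fp_\beta$ and $V/\Ss$ both have weights $2\alpha+\beta\xrightarrow{\alpha}\alpha+\beta\xrightarrow{\beta}\alpha$. In both, the simple root vectors act along the arrows by units of ${\mathbb Z}[\frac16]$. Rescaling weight vectors therefore gives an isomorphism of $\bf B$--modules between them. Let $E_2^\beta$ be the fibre product of $A_2^\beta$ and $V$ over this common quotient:
\[
0\to\Ss\to E_2^\beta\to A_2^\beta\to0,\qquad 0\to\fp_\beta\to E_2^\beta\to V\otimes\Oo\to0 .
\]
By the first sequence, $E_2^\beta$ is an acyclic bundle in $\Yy_\beta$, and $E_2^\beta\equiv A_2^\beta\bmod\Kk_2$. By the second,
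\begin{equation}\label{eq:E2}
(E_2^\beta)^\vee\equiv\fp_\beta^\vee\equiv\fu_\beta[1]\equiv A_4^\beta[1]\mod\langle\Oo\rangle .
\end{equation}
This relation and its dual give (b) for $i=2,4$.

Put $E_3^\alpha=D_\alpha E_2^\beta$. By the first sequence it is an extension of $A_3^\alpha$ by $\Uu\in\Kk_3$, hence an acyclic bundle. By the second, $E_3^\alpha\equiv D_\alpha\fp_\beta\bmod\langle\Oo\rangle$. The weights of $\fp_\beta/\fu_\alpha$ are $\beta,0,0,-\alpha$. By \S\ref{ss:strings}, $D_\alpha\Ll_\beta=\Uu^\vee[-1]$ and $D_\alpha\Ll_{-\alpha}=\Oo[-1]$. So $E_3^\alpha\equiv\fu_\alpha\bmod\langle\Oo,\Uu^\vee\rangle$, and dually $(E_3^\alpha)^\vee\equiv\fu_\alpha^\vee\equiv A_3^\alpha[1]\bmod\Kk_3$.
\end{proof}

This completes the proof of Theorem \ref{th:collection}. We finish by matching our bundles with those of \cite[Theorem 6.3]{Sam}. Write $\Oo(t)=\Ll_{t\omega_\alpha}$ and $\Psi=\Psi^{\omega_\alpha}$ on ${\bf G}/{\bf P}_\beta={\sf Q}_5$.

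\begin{proposition}
The inner blocks for ${\bf G}_2$ are
\[
\EE_4=\{\Uu,\ \Psi^\vee(-1)\},\qquad\EE_3=\{D_\alpha\Phi_2,\ \Ss\},\qquad\EE_2=\{\Uu^\perp,\ \Phi_2\},
\]
where $\Phi_2[2]$ is the left mutation of $\Oo(2)$ through $\langle\Oo,\Oo(1)\rangle$. The bundle $\Ss$ is the spinor bundle of ${\sf Q}_5$.
\end{proposition}

\begin{proof}
The weights show that $E_2^\alpha=\Uu^\perp$. The annihilator in $\fg$ of a lowest weight vector of $V$ is $[\fp_\beta,\fp_\beta]=(A_4^\beta)^\perp$, of codimension $6$. So the action map $\fg\otimes\Oo(-1)\to V$ has image $\Psi$, and $(A_4^\beta)^\vee=\Psi(1)$.

The left mutation of $\Oo(2)$ through $\Oo(1)$ is $\Psi(1)[1]$, which is $\equiv E_2^\beta[2]\bmod\langle\Oo\rangle$ by \eqref{eq:E2}. Left mutation through $\Oo$ kills $\Oo$ and fixes acyclic objects. Hence $\Phi_2=E_2^\beta$ and $D_\alpha\Phi_2=E_3^\alpha$.

The category $\Db(X)$ is generated by $\Ll_{-\rho}$ and $\Kk_0$. Applying $D_\beta$, we see that $\Oo$ and the $A_i^\beta$ generate $\Yy_\beta$. So $(E_5^\beta,\dots,E_1^\beta,\Oo)$ is full on ${\sf Q}_5$, and there
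\[
\langle\Ss\rangle={}^\perp\langle\Oo(-2),\Oo(-1)\rangle\cap\langle\Oo,\Oo(1),\Oo(2)\rangle^\perp .
\]
The spinor bundle $\Sigma$, normalized by $\Sigma^\vee=\Sigma(1)$, has rank $4$ and a resolution $\Oo(-2)^8\to\Oo(-1)^8$ on $\Pp^6$ \cite{Lan}. Thus $\Sigma(-t)$ is acyclic for $0\leq t\leq4$, and $\Sigma\in\langle\Ss\rangle$. Comparing ranks gives $\Sigma\simeq\Ss$.
\end{proof}

\end{document}
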